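\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exact}{\textsc{Exact}}
\newcommand{\Reserve}{\textsc{Reserve}}
\newcommand{\Pay}{\textsc{Pay}}
\newcommand{\Approx}{\textsc{Approx}}
\newcommand{\Core}{\textsc{Core}}
\newcommand{\Auction}{\textsc{Auction}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Envy-Free Cake Cutting with a\\ Nearly Quadratic Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized protocol that finds a complete, exactly envy-free allocation among $n$ agents with $O(n^2\log^9(nk))$ expected Robertson--Webb queries. Here $k$ is a number of intervals, unknown to the protocol, that cover the cake and on which the ratios of the agents' densities are monotone. It is finite for step functions, splines, Gaussians and all piecewise analytic densities. The exponent of $n$ is optimal; the best previous bound was $O(n^6\log n)$. The main ingredient is a deterministic protocol that, for arbitrary valuations, brings envy below $\eps$ with $O(n^2\log^9(n/\eps))$ queries. For $\eps\le 1/n$ this is also optimal up to the logarithmic factors. We do not remove the dependence on $k$ from the exact result.
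\end{abstract}

\section{Introduction}

A cake $[0,1]$ is to be shared by a set $N$ of $n\ge2$ agents. A \emph{piece} is a finite union of intervals. Agent $i$ has a density $v_i\ge0$ with integral $1$, and her value for a piece $P$ is $V_i(P)=\int_Pv_i$. An allocation $X$ gives the agents pairwise disjoint pieces $X_i$, and it is \emph{complete} if these cover the cake. It is \emph{$\eps$-envy-free} if $V_i(X_i)\ge V_i(X_j)-\eps$ for all $i,j$, and \emph{envy-free} if this holds with $\eps=0$.

Protocols learn about the densities through Robertson--Webb queries~\cite{RW}. The query $\textsc{Eval}_i(I)$ reports $V_i(I)$ for an interval $I$. The query $\textsc{Cut}_i(x,v)$ reports the leftmost $y$ with $V_i([x,y])=v$. Only queries are counted, and we make no claim about running time.

About $n^2$ queries are necessary for a complete envy-free allocation~\cite{Procaccia,FH}. Our question is whether about $n^2$ are enough. We answer it for the following profiles.

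\begin{definition}
A profile $(v_i)_{i\in N}$ is \emph{$k$-tame} if there are points $0=a_0<\dots<a_k=1$ such that, on each interval $(a_{j-1},a_j)$, every density is either identically zero or everywhere positive, and the ratio of any two positive densities is weakly monotone. The direction of monotonicity may depend on the pair and on the interval.
\end{definition}

Step functions with $k$ steps in their common refinement are $k$-tame. Densities that are polynomials of degree at most $d$ on each of $p$ intervals are $O(n^2(d+1)p)$-tame: subdivide at the roots of the nonzero polynomials $v_i$ and $v_i'v_j-v_iv_j'$. Truncated Gaussians are $O(n^2)$-tame. Densities that are analytic on each of finitely many closed intervals are $k$-tame for some finite $k$. The definition puts no bounds on the densities, the interval lengths, or how close two agents may be.

\subsection{Related Work}

\paragraph{Exact protocols.}
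Brams and Taylor~\cite{BT} found a finite protocol for any $n$. Aziz and Mackenzie~\cite{AM} found a bounded one, whose cost is a tower of six $n$'s. In 2026, Ye and Bai~\cite{YB} lowered the cost to $n^{O(1)}2^n$, and Psomas~\cite{Psomas} gave an elementary protocol of cost $2^{O(n\log n)}$, which is our starting point. Polynomial bounds followed. Mackenzie and Suzuki~\cite{MS} obtained $\tilde O(n^{30})$ expected queries, Farhadi and Hajiaghayi~\cite{FH} obtained $O(n^{12}\log n)$ expected queries, and Aziz~\cite{Aziz} obtained $O(n^6\log n)$ queries deterministically.

Procaccia~\cite{Procaccia} proved the $\Omega(n^2)$ lower bound. Farhadi and Hajiaghayi extended it to randomized protocols, using step functions. They also report that a cubic lower bound has been announced without a published proof.

\paragraph{Structured valuations.}
Kurokawa, Lai and Procaccia~\cite{KLP} gave an $O(n^6k\log k)$-query protocol for piecewise linear densities with $k$ breakpoints. They also showed that, for deterministic bounded protocols, piecewise uniform valuations are as hard as general ones. Tame profiles therefore already contain the hard instances for such protocols. Barman and Rathi~\cite{BR} studied connected approximate divisions when the density ratios are monotone on the whole cake.

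\paragraph{Approximate protocols.}
Br\^anzei and Nisan~\cite{BN} find an $\eps$-envy-free allocation with $O(n/\eps)$ queries. A polylogarithmic dependence on $1/\eps$ can be had from the near-perfect partitions of Alon and Graur~\cite{AG}. These use about $n^2\log(1/\eps)$ cuts, and evaluating them for all agents takes cubically many queries.

\subsection{This work}

\begin{theorem}\label{thm:exact}
There is a randomized protocol \Exact{} with the following properties. On every profile, any allocation it returns is complete and envy-free. On every $k$-tame profile it returns with probability $1$, after $O(n^2\log^9(nk))$ queries in expectation. The protocol is told neither $k$ nor the points $a_j$.
\end{theorem}

\begin{theorem}\label{thm:approx}
For every profile and every $0<\eps\le1$, the deterministic protocol \Approx{} returns a complete $\eps$-envy-free allocation using $O(n^2\log^9(n/\eps))$ queries. The allocation has $O(n\log^7(n/\eps))$ intervals.
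\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge20$ and $0\le\eps\le1/10$. Suppose that a randomized protocol returns a complete $\eps$-envy-free allocation with probability at least $2/3$ on every profile of step functions with at most five steps in their common refinement. Then its expected number of queries on the uniform profile is at least $n\min\{n,1/\eps\}/128$, where $1/0=\infty$.
\end{theorem}

Hence the randomized query complexity of exact envy-freeness on $k$-tame profiles is $n^{2+o(1)}$ whenever $5\le k\le2^{n^{o(1)}}$. A randomized lower bound of $n^{2+\delta}$ would need profiles with $\log k=\Omega(n^{\delta/9})$. Together with~\cite{BN}, the last two theorems also determine the complexity of $\eps$-envy-freeness for \emph{all} profiles. It is $\min\{n^2,n/\eps\}$, up to powers of $\log(n/\eps)$.

We fall short of the full question in one respect: Theorem~\ref{thm:exact} gives no bound on profiles that are not tame. Alternating its queries with those of Aziz's protocol guarantees termination within $O(n^6\log n)$ queries on every profile, at twice the cost on tame ones. Whether a nearly quadratic bound holds with no dependence on $k$ is left open.

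\paragraph{Overview.}
\Exact{} calls \Reserve{}, \Approx{} and \Pay{}. In turn, \Approx{} calls \Core{}, which calls \Auction{}.

\Reserve{} sets aside a few tiny random intervals to serve as money. \Approx{} divides the rest of the cake so accurately that small subsidies, after a reassignment of the bundles, would cancel all envy. \Pay{} then pays these subsidies in cake. The payment is imperfect, because the agents disagree slightly about the money. Monotonicity bounds the disagreement of agents $i$ and $j$ by a single quantity $|s_i-s_j|$. It also lets \Reserve{} give each agent an advantage over the other that is proportional to the same quantity, using two intervals per agent. These quantities may be arbitrarily small, or zero, and the cost does not depend on them.

The obstacle in \Approx{} is that envy propagates along chains. Removing a small envy at one end of a chain of $n$ agents can require $n$ successive adjustments. This is why the \textsc{Repair} routine of~\cite{Psomas} puts $n-1$ cells in front of every bundle. With $n^2$ cells and $n$ agents to evaluate them, the cost is cubic even if everything else is free.

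We shorten the chains by keeping spare bundles. In \Core{}, every agent owns $r$ nearly equivalent bundles, and \Auction{} has to leave her only $r-1$. An agent who accepts a deeply trimmed bundle must have seen all $r$ of her own trimmed almost as deeply. So the number of trimmed bundles decays geometrically with depth, and polylogarithmically many cells per bundle suffice. Each auction costs every agent one bundle and shrinks the envy by a constant factor. The discarded bundles return to the unallocated cake.

\paragraph{What is new?}
Several ingredients are borrowed. Trimming a cushion of cells placed before an old bundle, and bounding the depth of the trims, comes from~\cite{Psomas}; see also~\cite{YB}. Our auction is the approximate ascending auction of Demange, Gale and Sotomayor~\cite{DGS}. Repeating it at finer and finer scales is in the spirit of Bertsekas~\cite{Bertsekas}, and the principle that slack shortens augmenting paths is familiar from matching~\cite{HK}. Computing on quantile sketches is the method of~\cite{BN}. Subsidies are studied in~\cite{HS}, and paying numerical compensation in cake is the framework of~\cite{MS,FH}. The proof of Theorem~\ref{thm:lower} is the perturbation argument of~\cite{FH} with a taller bump.

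Our contributions are the use of spare bundles to reach high precision with a nearly linear number of cuts, and the exact completion by \Reserve{} and \Pay{}, which adds only $O(n)$ cuts.

\subsection{Conventions}\label{sec:conv}

\paragraph{Recorded points and marks.}
We ignore finite sets of points. A \emph{segment} of a piece $Q$ is its intersection with an interval, and a \emph{prefix} is its intersection with some $[0,x]$. To \emph{record} a point $x$ is to ask every agent for her value of $[0,x]$, at a cost of $n$ queries. We record the endpoints of every piece that we allocate or pass between protocols, so its values are known. Given such a piece $Q$, one \textsc{Cut} query finds a prefix of $Q$ with a prescribed value for agent $i$. We call its endpoint a \emph{mark}. Marks are not recorded unless we cut there.

\paragraph{Sketches.}
Suppose $V_i(Q)>0$. With fewer than $M$ marks, agent $i$ splits $Q$ into $M$ segments of value $V_i(Q)/M$. Her \emph{$M$-sketch} $S_i$ is the measure that spreads this value uniformly over each of them. Then $S_i(Q)=V_i(Q)$. Moreover, $S_i$ and $V_i$ differ by at most $V_i(Q)/M$ on every prefix of $Q$, and by at most $2V_i(Q)/M$ on every segment.

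Sketches are known explicitly, so the following two theorems can be applied to them at no query cost.

\begin{fact}[Stromquist~\cite{Stromquist}; see also~\cite{Su}]\label{fact:ef}
For any $m$ nonzero finite measures with densities on $[0,1]$, there is a partition into $m$ intervals, one for each measure, such that each measure is largest on its own interval.
\end{fact}

\begin{fact}[Hobby and Rice~\cite{HR}]\label{fact:hr}
For any $m$ finite measures with densities on $[0,1]$, there are at most $m$ cut points such that the union of alternate intervals has exactly half of every measure.
\end{fact}

\section{Reduction to Approximate Envy-Freeness}\label{sec:exact}

This section derives Theorem~\ref{thm:exact} from the guarantees of three subroutines. The first is \Approx{}. As Section~\ref{sec:approx} shows, Theorem~\ref{thm:approx} holds when the cake is any piece $C$ with recorded endpoints. The other two are implemented in Section~\ref{sec:reserve}.

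\begin{definition}
A \emph{reserve} with parameter $K$ consists of a partition of $N$ into groups, a number $s_i$ and a piece $H_i$ for each agent, and an interval $Z_G$ for each group $G$. All the $H_i$ and $Z_G$ are pairwise disjoint. For $i\in G$, write $z_i=V_i(Z_G)$ and $U_i=V_i/z_i$. We require the following for every group $G$ and every $i\in G$.
\begin{enumerate}
\item[(R1)] $z_i\ge1/(24000\,n^4K)$.
\item[(R2)] If $j\in G$, then $|s_i-s_j|\le1/(64n^3)$, and $|U_i(P)-U_j(P)|\le2|s_i-s_j|$ for every piece $P\subseteq Z_G$.
\item[(R3)] If $j\in G$, then $V_i(H_i)-V_i(H_j)\ge5n^2|s_i-s_j|\,z_i$.
\item[(R4)] If $j$ is in another group $G'$, then $V_i(H_i)-V_i(H_j)\ge2z_i+V_i(Z_{G'})$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reserve}
For an integer $K\ge2$, $\Reserve(K)$ uses $O(n^2)$ queries. On a $k$-tame profile, it returns a reserve with parameter $K$ with probability at least $1-200n^5k\ln(16K)/K$.
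\end{lemma}

\begin{lemma}\label{lem:pay}
Let $G$ be a group of a reserve, and let $0\le q_i\le1/(4n)$ for $i\in G$. With $O(n|G|)$ queries, $\Pay(G,Z_G)$ partitions $Z_G$ into intervals $(Z_i)_{i\in G}$ such that
\[
U_i(Z_j)-U_i(Z_i)\le q_j-q_i+5n^2|s_i-s_j|\qquad\text{for all }i,j\in G.
\]
\end{lemma}

The numbers $q_i$ come from a standard property of the assignment problem.

\begin{lemma}\label{lem:subsidy}
Let $(a_{ij})$ be a real $g\times g$ matrix with $a_{ii}\ge a_{ij}-\delta$ for all $i,j$, where $\delta\ge0$. There are a permutation $\pi$ and numbers $0\le q_i\le(g-1)\delta$ such that $a_{i\pi(i)}+q_i\ge a_{i\pi(j)}+q_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $\pi$ maximize $\sum_ia_{i\pi(i)}$. By linear programming duality, there is $p\ge0$ with $a_{i\pi(i)}+p_{\pi(i)}\ge a_{ij}+p_j$ for all $i,j$. Choose such a $p$ of minimum sum, so that $\min_jp_j=0$.

Suppose that two consecutive entries of $p$, in sorted order, differ by more than $\delta$. Let $S$ be the set of indices above this gap. For $i\in S$ and $j\notin S$,
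\[
a_{i\pi(i)}+p_{\pi(i)}\ge a_{ii}+p_i>a_{ij}+p_j .
\]
So $\pi(S)=S$, and lowering $p$ slightly on $S$ preserves every inequality. This contradicts minimality. Thus $\max_jp_j\le(g-1)\delta$, and we take $q_i=p_{\pi(i)}$.
\end{proof}

\begin{algorithm}[H]
\caption{\Exact}
\For{$K=n^2,n^4,n^8,\dots$}{
 Call $\Reserve(K)$, and let $C$ be the cake outside all the $H_i$ and $Z_G$\;
 $D\gets\Approx(C,\eps)$, where $\eps=1/(10^5n^6K)$\;
 \ForEach{group $G$}{
  Apply Lemma~\ref{lem:subsidy} to $(U_i(D_j))_{i,j\in G}$ to get $\pi$ and $q$ on $G$\;
  $(Z_i)_{i\in G}\gets\Pay(G,Z_G)$\;
 }
 $X_i\gets H_i\cup D_{\pi(i)}\cup Z_i$ for every $i\in N$\;
 \lIf{$X$ is envy-free}{\Return{$X$}}
}
\end{algorithm}

An iteration is abandoned if one of its instructions cannot be carried out, for instance because it divides by zero or asks for an impossible cut.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
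The allocation $X$ is complete by construction. Its endpoints are recorded, so the final test is exact and needs no queries. This proves the first claim.

Next we show that the test succeeds whenever \Reserve{} returns a reserve. By (R1), $\eps/z_i\le1/(4n^2)$. So Lemma~\ref{lem:subsidy} gives $q_i\le1/(4n)$, and Lemma~\ref{lem:pay} applies.

If $i$ and $j$ are in the same group, then $U_i(D_{\pi(j)})-U_i(D_{\pi(i)})\le q_i-q_j$. Adding the inequality of Lemma~\ref{lem:pay} gives
\[
V_i(D_{\pi(j)}\cup Z_j)-V_i(D_{\pi(i)}\cup Z_i)\le5n^2|s_i-s_j|\,z_i .
\]
By (R3), $i$ does not envy $j$.

Now let $j$ be in another group $G'$. Lemma~\ref{lem:subsidy} gives $V_i(D_{\pi(i)})\ge V_i(D_i)-q_iz_i$. Also $V_i(D_{\pi(j)})\le V_i(D_i)+\eps$. The same difference is therefore at most $\eps+q_iz_i+V_i(Z_{G'})\le2z_i+V_i(Z_{G'})$. By (R4), $i$ does not envy $j$.

It remains to count queries. The iteration with parameter $K$ costs $O(n^2\log^9K)$. By Lemma~\ref{lem:reserve}, there is an absolute constant $c$ such that it fails with probability at most $K^{-1/2}$ once $K\ge(cnk)^{11}$. Let $K_0$ be the first parameter above this threshold, so $\log K_0=O(\log(nk))$. Since $\log K$ doubles in each iteration, the iterations up to $K_0$ cost $O(n^2\log^9(nk))$ in total. A later iteration with parameter $K$ runs only if the one with parameter $\sqrt K$ fails. The later iterations thus contribute $\sum_KO(n^2K^{-1/4}\log^9K)=O(n^2)$ in expectation.
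\end{proof}

\section{Implementing \Reserve{} and \Pay}\label{sec:reserve}

\subsection{Implementing \Reserve}

Every agent proposes a random interval. With high probability, the density ratios that matter are monotone and nearly constant on it. The proposals are given slightly different weights, so that each agent has a clear favorite. Agents with the same favorite form a group. Within a group, each agent receives one interval on the left and one on the right, in proportions that follow the order of the density ratios. We use the constants
\[
\eta=\frac1{128n^3},\quad\gamma=\frac1{4n^2},\quad\beta=\frac1{20n},\quad\alpha=\frac{\beta}{2n},\quad\kappa=\frac{\alpha}{10},\quad\zeta=\frac{\kappa}{20n^2}=\frac1{8000n^4}.
\]

\begin{algorithm}[H]
\caption{$\Reserve(K)$}
For each $t\in N$, let $I_t$ be a uniformly random one of the $K$ consecutive intervals into which $t$'s marks at the values $1/K,\dots,(K-1)/K$ split the cake; abandon if two of the $I_t$ overlap\;
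Choose $\theta_t\in[1,2]$ for $t\in N$ so that, for every agent $i$, any two positive numbers $\theta_tV_i(I_t)$ with different $t$ differ by a factor of at least $e^\gamma$\;\label{line:theta}
Put each agent $i$ in the group of the $t$ that maximizes $\theta_tV_i(I_t)$; call the maximum $m_i$\;
\ForEach{$t$ whose group $G$ is nonempty}{
 Let $W_0=V_t/V_t(I_t)$, and $W_i=V_i/V_i(I_t)$ for $i\in G$\;
 Cut $I_t$ into consecutive intervals $A,A',Z_G,B',B$ with $W_0(A)=W_0(B)=1/3$, $W_0(Z_G)=\zeta$ and $W_0(A')=W_0(B')$\;
 Number $G$ as $1,\dots,g$ by nondecreasing $W_i(B)$; let $s_i=\ln\bigl(W_i(B')/W_i(A')\bigr)$\;
 Cut consecutive intervals $A_1,\dots,A_g$ from $A$, left to right, with $W_0(A_l)=(g+1-l)\alpha$\;
 Cut consecutive intervals $B_1,\dots,B_g$ from $B$, left to right, so that the pieces $H_l=A_l\cup B_l$ satisfy $W_0(H_1)=\theta_t\beta$ and $W_l(H_{l+1})=W_l(H_l)-\kappa(s_{l+1}-s_l)$\;\label{line:B}
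}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
The protocol makes and records $O(n)$ cuts, which gives the query bound. Line~\ref{line:theta} can always be executed. Choose the numbers $\ln\theta_t\in[0,\ln2]$ one at a time; each choice must avoid a set of length at most $2\gamma n^2=1/2<\ln2$. Note also that $m_i\ge V_i(I_i)=1/K$.

\paragraph{The random intervals.}
On the intervals of the tameness partition where $v_t>0$, let $h_{it}$ be the logarithm of the ratio $v_i/v_t$ after it is clipped to $[1/8,2K]$. On each of these intervals, $h_{it}$ is monotone and varies by at most $\ln(16K)$.

Call $I_t$ \emph{good} if it lies in one interval of the partition and every $h_{it}$ varies by at most $\eta$ on its interior. At most $k+nk\ln(16K)/\eta$ of the $K$ choices for $I_t$ are not good.

Given $I_t$, at most $KV_{t'}(I_t)+2$ choices of $I_{t'}$ overlap it. The expectation of $V_{t'}(I_t)$ is $1/K$, so $I_t$ and $I_{t'}$ overlap with probability at most $3/K$. By a union bound, all the $I_t$ are good and disjoint, except with probability at most $200n^5k\ln(16K)/K$. Assume from now on that they are.

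The ratio $v_i/v_t$ never reaches $2K$ inside $I_t$. Otherwise it would exceed $K$ throughout $I_t$, giving $V_i(I_t)>1$. If it is at most $1/8$ at some point, then it is at most $1/4$ throughout, and we call $i$ \emph{small} on $I_t$. In the remaining case it varies by a factor of at most $e^\eta$, and we call $i$ \emph{flat} on $I_t$. A small agent has $\theta_tV_i(I_t)\le1/(2K)<m_i$, so every agent is flat on the interval of her own group.

For every $i$ and every group $G'$, with interval $I_{t'}$, we have
\begin{equation}\label{eq:Zsmall}
V_i(Z_{G'})\le2\zeta m_i .
\end{equation}
Indeed, the left side is at most $e^\eta\zeta V_i(I_{t'})$ if $i$ is flat, and at most $\zeta/(4K)$ if she is small. For her own group, $z_i\ge e^{-\eta}\zeta V_i(I_t)\ge\zeta m_i/3$, which proves (R1).

\paragraph{The order within a group.}
Fix a group $G$ with interval $I_t$, and let $w_i$ be the density of $W_i$. By flatness, $e^{-\eta}\le w_i/w_0\le e^\eta$ and $|s_i|\le\eta$ for $i\in G$. In particular, $|s_i-s_j|\le2\eta=1/(64n^3)$.

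Let $i<j$. The ratio $w_j/w_i$ is monotone on $I_t$, and its average under $W_i$ is $1$. Its average on the rightmost interval $B$ is $W_j(B)/W_i(B)\ge1$. If it is nonincreasing, it must therefore be constant. So it is nondecreasing in every case.

Its averages on $A'$ and on $B'$ have quotient $e^{s_j-s_i}$. Hence $s_i\le s_j$, and $w_j/w_i$ varies by a factor of at most $e^{s_j-s_i}$ on $Z_G$, which lies between $A'$ and $B'$. The measures $U_i$ and $U_j$ both give $Z_G$ value $1$. So on any piece of $Z_G$ they differ by at most $e^{s_j-s_i}-1\le2(s_j-s_i)$. This proves (R2).

\paragraph{The cuts exist.}
Each $A_l$ has $W_0(A_l)\le\beta/2$, so they all fit in $A$. We show by induction that Line~\ref{line:B} succeeds, and that $W_0(H_l)$ is within a factor $e^{3(l-1)\eta}$ of $\theta_t\beta$. This is clear for $l=1$.

Suppose it holds up to $l$. Then $0.98\beta\le W_l(H_l)\le2.1\beta$, while $\kappa(s_{l+1}-s_l)\le\beta\eta/20$. So the prescribed value of $W_l(H_{l+1})$ lies between $e^{-\eta}W_l(H_l)$ and $W_l(H_l)$. It exceeds $W_l(A_{l+1})\le0.51\beta$. There is room for $B_{l+1}$, because $B_1,\dots,B_l$ use at most $2.1n\beta<0.11$ of $W_0(B)=1/3$. Converting from $W_0$ to $W_l$ and back costs a further factor of at most $e^{2\eta}$. This completes the induction.

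\paragraph{Advantages between groups.}
Let $H_j$ lie in $I_{t'}$. If $i$ is flat on $I_{t'}$, then $V_i(H_j)$ is within a factor $e^{4n\eta}=e^{\gamma/8}$ of $\beta\theta_{t'}V_i(I_{t'})$. If she is small, then $V_i(H_j)\le0.51\beta/K\le0.51\beta m_i$.

Thus $V_i(H_i)\ge e^{-\gamma/8}\beta m_i$. By Line~\ref{line:theta}, $V_i(H_j)\le e^{-7\gamma/8}\beta m_i$ for every $j$ in another group. The difference is at least $\beta\gamma m_i/2\ge6\zeta m_i$. Together with~\eqref{eq:Zsmall}, this proves (R4).

\paragraph{Advantages within a group.}
Fix $l<g$ and put $\tau=\kappa(s_{l+1}-s_l)\ge0$. Consider the continuous function
\[
\Phi(x)=W_l(H_l\cap[0,x])-W_l(H_{l+1}\cap[0,x]).
\]
It starts at $0$ and rises on $A_l$. On $A_{l+1}$ it falls to
\[
W_l(A_l)-W_l(A_{l+1})\ge\bigl(e^{-\eta}(g+1-l)-e^\eta(g-l)\bigr)\alpha\ge\alpha/2 .
\]
It keeps this value across $A'\cup Z_G\cup B'$, rises on $B_l$, and falls to $\tau$ on $B_{l+1}$. In particular, $\Phi\ge0$.

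For $i\in G$, let $\rho=w_i/w_l$, a monotone function with values in $[1/2,2]$. Write $\rho_{\rm end}$ for its limit at the right end of $I_t$. Integration by parts gives
\[
W_i(H_l)-W_i(H_{l+1})=\int_{I_t}\rho\,d\Phi=\rho_{\rm end}\,\tau-\int_{I_t}\Phi\,d\rho .
\]
If $i\le l$, then $\rho$ is nonincreasing, so this is at least $\tau/2$.

If $i>l$, then $\rho$ is nondecreasing. Across $A'\cup Z_G\cup B'$ it grows by a factor of at least $e^{s_i-s_l}$, and hence by at least $(s_{l+1}-s_l)/2$. The expression is then at most
\[
2\tau-\frac\alpha4(s_{l+1}-s_l)=-\frac\tau2 .
\]

So each step away from $H_i$, in either direction, lowers $W_i$ by at least $\kappa(s_{l+1}-s_l)/2$. Summing the steps gives $W_i(H_i)-W_i(H_j)\ge\kappa|s_i-s_j|/2$. Since $W_i(Z_G)\le2\zeta=\kappa/(10n^2)$, (R3) follows.
\end{proof}

\subsection{Implementing \Pay}

For $F\subseteq G$, write $q(F)=\sum_{i\in F}q_i$ and $\diam F=\max_{i,j\in F}|s_i-s_j|$. \Pay{} tries to give every agent her subsidy plus an equal share of what remains. It splits the agents recursively at their largest disagreement. In this way, the errors made after two agents are separated are comparable to the disagreement between those two.

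\begin{algorithm}[H]
\caption{$\Pay(F,P)$, for $F\subseteq G$ and an interval $P\subseteq Z_G$}
Choose any $f\in F$, and set $e(F)=\bigl(U_f(P)-q(F)\bigr)/|F|$\;
\lIf{$|F|=1$}{give $P$ to $f$ and return}
Sort $F$ by $s_i$, and split it at a largest gap into nonempty sets $F_1,F_2$\;
Agent $f$ cuts $P$ into intervals $P_1,P_2$ with $U_f(P_h)=q(F_h)+|F_h|\,e(F)$ for $h=1,2$\;
Call $\Pay(F_1,P_1)$ and $\Pay(F_2,P_2)$\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
The two prescribed values sum to $U_f(P)$, so the cut exists whenever $e(F)\ge0$. By (R2), $|e(F_h)-e(F)|\le2\diam F$. The recursion has depth less than $n$, so for every call $F'$ below a call $F$,
\begin{equation}\label{eq:offset}
|e(F')-e(F)|\le2n\diam F .
\end{equation}
At the root, $e(G)\ge3/(4n)$ and $2n\diam G\le1/(32n^2)$. By induction down the recursion, every $e(F)$ is positive and every cut exists. There are $|G|-1$ cuts, and each costs $O(n)$ queries to make and record.

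At a leaf, $U_i(Z_i)=q_i+e(\{i\})$. For $i\ne j$, let $F$ be the call that separates them. Then $|s_i-s_j|$ is at least the largest gap of $F$, so $\diam F\le n|s_i-s_j|$. By~\eqref{eq:offset}, $|e(\{i\})-e(\{j\})|\le4n^2|s_i-s_j|$. Using (R2) once more,
\[
U_i(Z_j)-U_i(Z_i)\le U_j(Z_j)-U_i(Z_i)+2|s_i-s_j|\le q_j-q_i+(4n^2+2)|s_i-s_j| .
\]
Finally, $4n^2+2\le5n^2$.
\end{proof}

\section{Reduction to \Core}\label{sec:approx}

We turn to Theorem~\ref{thm:approx}. From here on, the profile is arbitrary. Let $\mu=\sum_iV_i$ and $\lambda=\ln(2n/\eps)$. For a large absolute constant $c$, set
\[
T=\lceil c\lambda\rceil,\qquad L=4\bigl(\lfloor2T\ln(2nT)\rfloor+1\bigr),\qquad M=60nTL^2,\qquad J=\lceil48L\lambda\rceil .
\]
We have $J=O(c^2\lambda^3)$, so $c$ can be chosen to make $J(2/3)^T\le\eps/2$. With $c$ fixed, $L=O(\lambda^2)$ and $M=O(n\lambda^5)$.

The next lemma is proved in Section~\ref{sec:core}.

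\begin{lemma}\label{lem:core}
For any piece $R$, $\Core(R)$ returns a $(2/3)^T$-envy-free allocation of part of $R$, whose pieces have total $\mu$-value at least $\mu(R)/(48L)$. It uses $O(nMT)$ queries and records $O(nT^2L)$ points.
\end{lemma}

\begin{algorithm}[H]
\caption{$\Approx(C,\eps)$}
$R\gets C$, and $D_i\gets\emptyset$ for all $i$\;
\For{$J$ rounds}{
 $Y\gets\Core(R)$; add $Y_i$ to $D_i$ for all $i$; remove $\bigcup_iY_i$ from $R$\;
}
Add $R$ to any one $D_i$, and return $D$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The calls to \Core{} create envy at most $J(2/3)^T\le\eps/2$. After them,
\[
\mu(R)\le n\Bigl(1-\frac1{48L}\Bigr)^J\le ne^{-\lambda}=\frac\eps2 ,
\]
so the last line adds at most $\eps/2$. The protocol uses $O(JnMT)=O(n^2\lambda^9)$ queries and records $O(JnT^2L)=O(n\lambda^7)$ points.
\end{proof}

\section{Reduction to \Auction}\label{sec:core}

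An \emph{$r$-family} for a set of agents is a collection of pairwise disjoint pieces, called \emph{bundles}, in which each agent owns exactly $r$ bundles. The family has \emph{error $\delta_i$} for agent $i$ if $V_i(E)\ge V_i(E')-\delta_i$ whenever she owns $E$ and $E'$ is any bundle. The following lemma is proved in Section~\ref{sec:auction}.

\begin{lemma}\label{lem:auction}
Let $2\le r\le2T$. Suppose we are given an $r$-family for at most $n$ agents, and their $M$-sketches $S_i$ of a piece $Q$. Suppose also that each agent is given $rL$ segments of $Q$, called her \emph{cells}, and that all cells and bundles are pairwise disjoint. Assume there are numbers $u_i>0$ such that, for each agent $i$:
\begin{enumerate}
\item[(A1)] $S_i$ equals $u_i$ on each of her cells, and is at most $u_i$ on every cell;
\item[(A2)] the family has error $2u_i$ for her.
\end{enumerate}
Then \Auction{} computes, without queries, an $(r-1)$-family with error $5LV_i(Q)/M$ for each $i$. Each new bundle consists of a different old bundle together with at most $L$ segments of $Q$.
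\end{lemma}

\Core{} runs $T$ auctions on geometrically shrinking pieces. To obtain these pieces we need to split a piece $B$ so that each part is worth between $V_i(B)/3$ and $2V_i(B)/3$ to every agent. We call this \emph{halving}. To halve $B$, take $6n$-sketches of it and apply Fact~\ref{fact:hr}. The indicator of either part is a signed sum of at most $n$ prefixes and possibly $B$ itself. So each part's true value is within $V_i(B)/6$ of $V_i(B)/2$. Halving costs $O(n^2)$ queries and records at most $n$ points.

\begin{algorithm}[H]
\caption{$\Core(R)$}
Agents with $V_i(R)=0$ get nothing and take no further part; let $n'$ agents remain, and return if $n'=0$\;
$B\gets R$\;
\For{$t=1,\dots,T$}{
 $r\gets2T+1-t$ and $m\gets rn'$\;
 Halve $B$; call one part $Q_t$, and replace $B$ by the other\;
 Take $M$-sketches $S_i$ of $Q_t$, and let $\sigma=\sum_iS_i$\;
 Apply Fact~\ref{fact:ef} to $2rL$ copies of each sketch, giving each agent $2rL$ segments of $Q_t$\;
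 Each agent's $rL$ segments of least $\sigma$-value are her cells; her other segments are \emph{unused}\;
 \If{$t=1$}{
  Cut out $m$ disjoint \emph{seeds}: segments of $\sigma$-value $\mu(Q_1)/(4mL)$, each inside an unused segment. Record them, and form an $r$-family by giving $r$ seeds to each agent\;\label{line:seeds}
 }
 Replace the family by the output of \Auction{}, and record the new endpoints\;
}
Give each agent the union of her $T$ bundles\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Each phase uses $O(nM)$ queries for sketches and records $O(nTL)$ points. This gives both counts.

In phase $t$, Fact~\ref{fact:ef} partitions $Q_t$ into $2mL$ segments. Each segment of agent $i$ maximizes $S_i$ among all the segments. Call this maximum $u_i$. Then (A1) holds, and since $m\le2nT$,
\begin{equation}\label{eq:u}
u_i\ge\frac{V_i(Q_t)}{2mL}\ge\frac{V_i(Q_t)}{4nTL}>0 .
\end{equation}
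The cells lie in $Q_t$, so they are disjoint from the bundles of earlier phases.

\paragraph{The first phase.}
There are $mL$ unused segments, and their total $\sigma$-value is at least $\sigma(Q_1)/2=\mu(Q_1)/2$. Cut seeds greedily from each of them. Less than one seed's worth is wasted per segment, so we obtain at least $2mL-mL\ge m$ seeds. Thus Line~\ref{line:seeds} can be executed.

A seed lies inside one of the $2mL$ segments. By~\eqref{eq:u}, its value to agent $i$ is at most $u_i+2V_i(Q_1)/M\le2u_i$. This gives (A2). The $\mu$-value of a seed is at least
\[
\frac{\mu(Q_1)}{4mL}-\frac{2\mu(Q_1)}M\ge\frac{\mu(Q_1)}{8mL}.
\]

\paragraph{Later phases.}
The part of $B$ kept in phase $t-1$ is worth at least half as much as $Q_{t-1}$ to every agent. So $V_i(Q_{t-1})\le6V_i(Q_t)$. By Lemma~\ref{lem:auction} and~\eqref{eq:u}, the family entering phase $t$ has error
\[
\frac{5LV_i(Q_{t-1})}M\le\frac{V_i(Q_t)}{2nTL}\le2u_i .
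\]
Hence (A2) holds in every phase.

\paragraph{The output.}
Each agent ends with $T$ bundles, so her envy is at most
\[
T\cdot\frac{5LV_i(Q_T)}M\le V_i(Q_T)\le(2/3)^T .
\]
Exactly half of the $2Tn'$ seeds survive inside the final bundles. These have total $\mu$-value at least $\mu(Q_1)/(16L)\ge\mu(R)/(48L)$.
\end{proof}

\section{Implementing \Auction}\label{sec:auction}

Turn each bundle into a \emph{lot} by attaching a \emph{cushion} of $L$ cells belonging to the bundle's owner, in any order. An agent's \emph{own lots} are the $r$ lots formed from her bundles. Subdivide every cell into \emph{steps} by cutting at all the marks of all the sketches. These cuts are only imagined, and are not recorded. Each step has $S_i$-value at most $V_i(Q)/M$, for every $i$.

The auction removes steps from the front of the cushions, cell by cell and from left to right within a cell. The \emph{depth} of a lot is the number of its cells that have been entirely removed. Agent $i$'s \emph{estimate} of a lot is $V_i$ of its bundle plus $S_i$ of what remains of its cushion.

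\begin{algorithm}[H]
\caption{\Auction}
Create $r-1$ bidders for each agent\;
\While{some bidder holds no lot}{
 She takes a lot of highest estimate for her agent, evicting its holder if it has one\;
 Remove the first remaining step of that lot's cushion\;
}
Return the lots that are held, each owned by the agent of its holder\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
Let $m\le2nT$ be the number of lots. We first show that no cushion runs out, and then bound the error.

\paragraph{Deep lots are rare.}
Consider any moment between iterations, and let $N_t$ be the number of lots of depth at least $t$. We claim that
\begin{equation}\label{eq:decay}
N_t\le\Bigl(1-\frac1r\Bigr)N_{t-4}\qquad\text{for }4\le t\le L .
\end{equation}
A lot that has been taken once always has a holder. So consider a lot of depth at least $t$, held by a bidder of agent $i$. Let $b_i$ be her largest value for an old bundle.

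When this bidder took the lot, its depth was at least $t-1$. By (A1), her estimate of it was then at most $b_i+(L-t+1)u_i$. Suppose one of her own lots now has depth at most $t-5$. At that earlier time it had at least $L-t+4$ intact cells. By (A1) and (A2), her estimate of it was at least
\[
b_i-2u_i+(L-t+4)u_i=b_i+(L-t+2)u_i .
\]
This contradicts the bidder's choice. So all $r$ own lots of agent $i$ have depth at least $t-4$.

Each agent has only $r-1$ bidders. The $N_t$ deep lots are therefore held on behalf of at least $N_t/(r-1)$ different agents, and each of these agents contributes $r$ different lots to $N_{t-4}$. This proves~\eqref{eq:decay}.

Since $L/4>2T\ln(2nT)\ge r\ln m$, iterating~\eqref{eq:decay} gives
\[
N_L\le m\Bigl(1-\frac1r\Bigr)^{L/4}<1 .
\]
So no lot ever reaches depth $L$, and there is always a step to remove. There are finitely many steps, so the auction ends.

\paragraph{The error.}
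Consider a bidder of agent $i$ at the end. Her lot had the highest estimate when she took it. Since then it has lost one step, while the other lots have only shrunk. Her estimate of it is therefore within $V_i(Q)/M$ of her highest estimate.

What remains of a cushion is a union of at most $L$ segments of $Q$. So each estimate is within $2LV_i(Q)/M$ of the true value. The held lots thus form an $(r-1)$-family with error $(4L+1)V_i(Q)/M\le5LV_i(Q)/M$.
\end{proof}

\section{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b=\lfloor1/(3/n+5\eps)\rfloor$. Then $b\ge\min\{n,1/\eps\}/16$ and $1/(2b)>1/n+2\eps$. Split the cake into $b$ equal \emph{blocks}, and each block into $h$ equal \emph{slots}, where $h$ is large.

Choose an agent $i$ and a slot, uniformly and independently. Modify the uniform profile by changing $v_i$ to $(h+1)/2$ on the slot and to $1/2$ on the rest of its block. The new profile has at most five steps. Agent $i$'s value for $[0,x]$ is unchanged unless $x$ is interior to the block.

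Run the protocol on both profiles with the same random choices. Let $\bar q$ be its expected number of queries on the uniform profile. The two runs coincide unless the uniform run makes a query to $i$ whose interval has an endpoint interior to the block. (For a \textsc{Cut} query, the interval runs from the starting point to the answer.) Call this event \emph{detection}. Each query has two endpoints, so detection has probability at most $2\bar q/(nb)$.

With probability at least $2/3$, the uniform run returns a complete $\eps$-envy-free allocation $X$. In that case every piece has length at most $1/n+\eps$. The allocation has finitely many endpoints. So for large $h$, the probability that it is returned and has an endpoint interior to the slot is at most $1/100$. If there is no such endpoint, the slot lies in a single piece $X_j$, and the event $j=i$ has probability at most $1/n$.

If $j\ne i$, then in the modified profile
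\[
V_i(X_j)-V_i(X_i)\ge\frac1{2b}-\frac1n-\eps>\eps .
\]
So unless there is detection, the protocol fails on the modified profile. It fails with probability at most $1/3$, and therefore
\[
\frac23-\frac1{100}-\frac1n-\frac{2\bar q}{nb}\le\frac13 .
\]
For $n\ge20$, this gives $\bar q\ge nb/8\ge n\min\{n,1/\eps\}/128$.
\end{proof}

\end{document}
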